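\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mo}{mo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Maximum norm stability and convergence of explicit-implicit-null
local discontinuous Galerkin methods for degenerate diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local discontinuous Galerkin methods of any degree $k\ge1$ with
explicit-implicit-null Runge-Kutta time marching for
$U_t=\nabla\cdot(a(U)\nabla U)$, written in Kirchhoff form, on a periodic domain
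of dimension at most three. The coefficient may vanish like a power, as in the
porous medium equation. We prove that a strict von Neumann condition for the
model with frozen coefficient implies stability and convergence of the nonlinear
scheme in the maximum norm, uniformly in time, for all continuous initial data.
H\"older data give an algebraic rate. No limiter, monotonicity or smoothness of
the solution is needed, and the non-strict condition is necessary. The first and
third order time discretizations of Wang, Zhang, Wang and Shu therefore converge
unconditionally, across free boundaries, when the added diffusion $a_0$ exceeds
$\frac12\max a$ and $0.5361\ldots\max a$, respectively. Their second order
discretization has a nonlinear instability: for the porous medium equation with
exponent $m>2$ its exact condition is $a_0>\max a$, twice the linear threshold.
\end{abstract}

\section{Introduction}

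Gas flow in porous media, radiative heat transfer and many other processes lead
to the diffusion equation
\begin{equation}\label{pde}
U_t=\nabla\cdot(a(U)\nabla U)=\Delta A(U),\qquad A(U)=\int_0^Ua(u)\,du,
\end{equation}
with a coefficient $a\ge0$ that can vanish. The standard example is the porous
medium equation (PME), $A(U)=|U|^{m-1}U$ with $m>1$. Its solutions have free
boundaries and are in general only H\"older continuous. Explicit methods for
\eqref{pde} need very small time steps, and implicit methods need nonlinear
iterations.

The explicit-implicit-null (EIN) method avoids both costs. One writes the right
hand side as $(\Delta A(U)-a_0\Delta U)+a_0\Delta U$ and makes only the last term
implicit. The device is due to Douglas and Dupont \cite{DD} and its name to
Duchemin and Eggers \cite{DE}. Wang, Zhang, Wang and Shu \cite{WZWS} combined it
with the local discontinuous Galerkin (LDG) method \cite{CS}. For constant $a$
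they proved stability of a first and a second order scheme when $a_0\ge a/2$. On
this basis they recommended $a_0\ge\frac12\max a$ for nonlinear problems, found
the factor $0.54$ experimentally for a third order scheme, and computed solutions
of the PME. Further constant coefficient analysis is given in \cite{TCS}. The
question behind this practice is whether a linear calculation with frozen
coefficient really decides how a high order scheme behaves on a degenerate
equation.

Classical results of this type concern uniformly parabolic problems \cite{John}
or smooth solutions \cite{Strang}. For weak solutions of \eqref{pde}, convergence
in integral norms is known for backward Euler methods \cite{Rose,DL} and for the
linear scheme of Berger, Brezis and Rogers \cite{BBR,MNV}, which is a first order
EIN method. Pointwise and interface estimates are known for low order schemes
with a maximum principle \cite{DH,HL}. The work closest to this paper is that of
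Wu and Shu \cite{WS1}, who prove energy dissipation for the nonlinear schemes
considered here under a matrix condition on the tableau. They assume that $a_0$
dominates a multiple of $a$ at the values taken by the numerical solution, and
they point out that their estimate does not control those values. Their condition
requires $a_0\ge1.2612\ldots\max a$ for the second order scheme of \cite{WZWS},
and it fails for the third order one. In \cite{WS2} they construct different,
filtered methods that are $L^2$ stable. Both papers concern stability in integral
norms.

In this paper we answer the question. If the frozen coefficient model satisfies
a strict von Neumann condition on the range of the continuous initial datum
$U_0$, then
\begin{equation}\label{goal}
\sup_{n\ge0}\norm{u^n-U(t^n)}_\infty\to0
\qquad\text{as}\quad h,\ \tau,\ \norm{u^0-U_0}_\infty\to0,
\end{equation}
with an algebraic rate if $U_0$ is H\"older continuous (Theorem \ref{thm:main}).
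Here $h$ is the mesh size, $\tau$ is the time step and $u^n$ is the numerical
solution at $t^n=n\tau$. Since $u^0$ may be perturbed, \eqref{goal} expresses
stability as well as convergence. In particular overshoots, negative values and
oscillations at the free boundary vanish uniformly, although no limiter is used.
The theorem covers time discretizations of any order, including explicit
Runge-Kutta (RK) methods under their linear step restriction. Conversely,
\eqref{goal} fails if the non-strict von Neumann condition is violated.
Strictness cannot be dropped: one neutral mode of the second order scheme of
\cite{WZWS} doubles its threshold for the PME with $m>2$
(Theorem \ref{thm:three}).

The proof is an induction in time. As long as $u^n$ varies little over the
distance $h+\sqrt\tau$, the von Neumann condition yields a local energy
inequality that is uniform as $a\to0$. This inequality transfers the regularity
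theory of \eqref{pde} to the scheme, and the resulting regularity shows that
$u^{n+1}$ again varies little. We borrow the use of G\aa rding inequalities for
schemes from Lax and Nirenberg \cite{LN}, exponential weights from Combes and
Thomas \cite{CT}, regularity by compactness from Avellaneda and Lin \cite{AL},
and intrinsic scaling from DiBenedetto \cite{DiB}.

We discretize the form $\Delta A(U)$, as in \cite{WS1}. For constant $a$ this is
the scheme of \cite{WZWS}, but their nonlinear flux based on $\sqrt a$ is not
covered. The boundary conditions are periodic, and the exponent in the maximum
norm rate is not explicit.

Section \ref{sec2} describes the schemes. Section \ref{sec3} contains the
stability analysis and Section \ref{sec4} the error estimates. In Section
\ref{sec5} we prove necessity and determine the thresholds for $a_0$. Section
\ref{sec6} concludes.

\section{The LDG scheme and time discretization}\label{sec2}

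We consider \eqref{pde} on $\Omega=\R^d/\mathbb Z^d$ with $d\le3$. We assume that
$a$ is continuous and that, for some $m\ge1$,
\begin{equation}\label{hyp}
a(u)\asymp|u|^{m-1}\quad\text{on bounded sets}.
\end{equation}
Here $\asymp$ means that the ratio lies between positive constants. The case
$m=1$ contains every positive continuous $a$. We fix a compact interval $I$ and
take $U_0\in C(\Omega;I)$. There is a unique bounded weak solution $U$. It takes
values in $I$, and $\nabla A(U)\in L^2$ \cite{Vaz}.

In Sections \ref{sec3} and \ref{sec4} all numerical values will stay within
distance one of $I$. We may therefore modify $a$ farther out so that \eqref{hyp}
holds on $\R$. With
\[
B(u)=|u|^{(m-1)/2}u,\qquad \Psi(u|c)=\int_c^u(A(w)-A(c))\,dw,
\]
we then have, for all real $u$ and $c$,
\begin{equation}\label{elem}
\begin{split}
\Psi(u|c)&\asymp(A(u)-A(c))(u-c)\asymp|B(u)-B(c)|^2\\
&\asymp(|c|+|u-c|)^{m-1}|u-c|^2\ge|u-c|^{m+1}.
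\end{split}
\end{equation}
Constants $C$ may depend on $a$, $I$ and the fixed parameters of the method, but
not on $h$, $\tau$, $n$ or $U_0$. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for
the $L^2$ norm and product, $\Ball_r(x)$ for a ball and $\fint$ for an average.
The function $\phi_r$ is a standard even mollifier supported in
$\Ball_r=\Ball_r(0)$.

\subsection{The discontinuous finite element space}

Let $\mathcal T_h$, $h\to0$, be a shape regular and quasi-uniform family of
conforming simplicial meshes of $\Omega$. The cells $T$ have barycenters $x_T$
and diameters at most $h$. For $k\ge1$ set
\[
V_h=\{v\in L^2:\ v|_T\in\mathcal P_k(T)\ \text{for all }T\in\mathcal T_h\}.
\]
The $L^2$ projection $\Pi$ onto $V_h$ is bounded on $L^1(T)$ and $L^\infty(T)$.
For $u\in V_h$ and every constant $b$,
\begin{equation}\label{proj}
\norm{A(u)-b}_{L^2(T)}\le C\norm{\Pi A(u)-b}_{L^2(T)}.
\end{equation}
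Indeed, write $b=A(c)$ and $\lambda=\norm{u-c}_{L^\infty(T)}$. By \eqref{elem}
and the equivalence of norms on $\mathcal P_k$,
\[
|T|(|c|+\lambda)^{m-1}\lambda^2\le C\int_T(A(u)-b)(u-c)
\le C|T|^{1/2}\lambda\norm{\Pi A(u)-b}_{L^2(T)},
\]
while $|A(u)-b|\le C(|c|+\lambda)^{m-1}\lambda$ on $T$.

We also extend the mesh periodically to $\R^d$ and use the same symbols for the
spaces and operators there.

\subsection{The semi-discrete LDG scheme}

On each face $F$ let the flux $\hat v$ be a fixed one of the two traces of $v$,
and let $\jump v$ be the jump. Define $\nabla_hv\in V_h^d$ and $Lv\in V_h$ by
\begin{align*}
(\nabla_hv,\mathbf r)&=\sum_T\Big(-\int_Tv\,\nabla\cdot\mathbf r
+\int_{\partial T}\hat v\,\mathbf r\cdot\mathbf n\Big),&&\mathbf r\in V_h^d,\\
(Lv,w)&=(\nabla_hv,\nabla_hw)+\frac{C_{11}}h\sum_F\int_F\jump v\jump w,&&w\in V_h.
\end{align*}
Here $C_{11}>0$. If $d=1$ and $\hat v=v^-$ we also allow $C_{11}=0$, as in
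\cite{WZWS}. The semi-discrete scheme is $u_t=-L\Pi A(u)$.

Write $L=D^*D$ with $Dv=(\nabla_hv,(C_{11}/h)^{1/2}\jump v)$. The operator $D$
couples only adjacent cells, and by \cite{ABCM,WSZ},
\begin{equation}\label{coercive}
\norm{Dv}^2\asymp\sum_T\norm{\nabla v}_{L^2(T)}^2
+h^{-1}\sum_F\norm{\jump v}_{L^2(F)}^2,\qquad\norm D\asymp h^{-1}.
\end{equation}
These facts and the next lemma hold on $\Omega$ and on $\R^d$, with constants
that are invariant under dilation of the mesh.

\begin{lemma}\label{lem:ell}
For $\lambda>0$ and $f\in L^2$,
$\ \norm{(\lambda+L)^{-1}\Pi f-(\lambda-\Delta)^{-1}f}\le Ch^2\norm f$.
\end{lemma}

\begin{proof}
We may assume $\lambda h^2\le1$. Let $w=(\lambda-\Delta)^{-1}f$, so that
$\norm{\nabla^2w}\le\norm f$, and let $w_I$ be its continuous piecewise linear
interpolant. For $v\in V_h$, integration by parts gives
\[
2(f,v)-\lambda\norm v^2-\norm{Dv}^2-(f,w)
=-\lambda\norm{v-w}^2-\norm{Dv-(\nabla w,0)}^2+2E(v),
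\]
where $E(v)=\sum_T\int_{\partial T}(\hat v-v)(\nabla w-\Pi\nabla w)\cdot\mathbf n$.
By \eqref{coercive}, $|E(v)|\le Ch\norm f\norm{D(v-w_I)}$. Hence the right side
is at most $Ch^2\norm f^2$ for all $v$, and at least $-Ch^2\norm f^2$ for
$v=w_I$. The maximum of the left side is $(f,(\lambda+L)^{-1}\Pi f-w)$. The claim
follows because both operators are self-adjoint.
\end{proof}

\subsection{The IMEX RK time discretizations}

An implicit-explicit (IMEX) RK method applied to the EIN splitting gives
$u^{n,0}=u^n$, $u^{n+1}=u^{n,s}$ and, for $1\le i\le s$,
\begin{equation}\label{scheme}
u^{n,i}=u^n-\tau L\Big[a_0\sum_{j=0}^{i}\alpha_{ij}u^{n,j}
+\sum_{j=0}^{i-1}\hat\alpha_{ij}\big(\Pi A(u^{n,j})-a_0u^{n,j}\big)\Big].
\end{equation}
We assume $a_0>0$, $\alpha_{ii}\ge0$,
$\sum_j\alpha_{ij}=\sum_j\hat\alpha_{ij}=c_i$ and $c_s=1$. Explicit RK methods
are the case $\alpha=\hat\alpha$. We fix $Z\in(0,\infty]$ and consider all $h$
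and $\tau$ with
\begin{equation}\label{cfl}
a_0\tau\norm L\le Z.
\end{equation}
The norm is taken on $\R^d$, and it dominates the norm on $\Omega$. The value
$Z=\infty$ means that there is no restriction, and it is allowed when all
$\alpha_{ii}>0$. In that case $[0,Z]$ includes the point $\infty$.

Replacing $A(u)$ by $a_0\theta u$ and $a_0\tau L$ by a number $z$ gives the
amplification factor $\Rcal(\theta,z)=1-\theta q_s(\theta,z)$, where
\begin{equation}\label{symbol}
q_i=\frac z{1+\alpha_{ii}z}\Big[c_i-\sum_{0<j<i}
(\alpha_{ij}-\hat\alpha_{ij}+\hat\alpha_{ij}\theta)q_j\Big].
\end{equation}
The von Neumann condition is $|\Rcal|\le1$. Since $\Rcal=1$ whenever
$\theta z=0$, we divide out these zeros and put
\[
\sigma(\theta,z)=\frac{1+z}z\cdot\frac{1-\Rcal^2}{2\theta}
=\frac{1+z}z\Big(q_s-\frac\theta2q_s^2\Big).
\]
This function is continuous on $\R\times[0,Z]$, and $\sigma(\theta,0)=1$. The
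\emph{strict von Neumann condition} is
\begin{equation}\label{VN}
\sigma(a(u)/a_0,z)>0\qquad\text{for all }u\in I,\ z\in[0,Z].
\end{equation}

\section{Stability analysis}\label{sec3}

In this section and the next we assume \eqref{VN}. After rescaling $a$ and $t$ we
may take $a_0=1$. Put
\[
\ell=h+\sqrt\tau,\qquad\osc u=\sup_{|x-x'|\le\ell}|u(x)-u(x')|.
\]
We call a periodic $u\in V_h$ \emph{admissible} if $\osc u\le\eps_0$ and all its
values are within $\eps_0$ of $I$. The constant $\eps_0>0$ is chosen small enough
for Theorem \ref{thm:energy} and Lemma \ref{lem:micro}. We show in Section
\ref{sec4} that admissibility is never lost.

\subsection{Weighted estimates for one time step}

Set $\alpha_0=1$, $\alpha_i=\alpha_{ii}$ for $i\ge1$, and
\[
G_i=(1+\alpha_i\tau L)^{-1},\qquad K_i=\tau LG_i,\qquad K=K_0=1-G_0.
\]
Then $0\le K\le1$, $\ 0\le K_i\le CK$ and $K_i=K+(1-\alpha_i)KK_i$.

Fix a time step and any constant $c$. Let $v=\Pi(A(u^n)-A(c))$ and
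$\xi^i=u^{n,i}-u^n$, and define
\[
\theta_j=\int_0^1a(u^n+\lambda\xi^j)\,d\lambda\quad(j\ge1),\qquad
\theta_0=2\int_0^1(1-\lambda)a(u^n+\lambda\xi^s)\,d\lambda.
\]
We write $\Pi\theta_j$ for the operator $f\mapsto\Pi(\theta_jf)$. Since $L$
annihilates constants, \eqref{scheme} becomes
\begin{equation}\label{rec}
\xi^i=-K_i\Big[c_iv+\sum_{0<j<i}
(\alpha_{ij}-\hat\alpha_{ij}+\hat\alpha_{ij}\Pi\theta_j)\xi^j\Big].
\end{equation}
Thus $\xi^s=-Qv$, where $Q$ is $K_s$ plus a combination of longer products that
begin and end with some $K_i$. It follows that
\begin{equation}\label{factor}
Q=K+KYK,\qquad Q-\tfrac12Q^*\Pi\theta_0Q=K+KXK,
\end{equation}
and, with $Y_1=(1-K)Y-1$,
\begin{equation}\label{cons}
u^{n+1}-u^n=-\tau L(v+Y_1Kv).
\end{equation}
Here $X$, $Y$ and $Y_1$ are fixed polynomials in the noncommuting operators $K_i$
and $\Pi\theta_j$.

The form $(Kf,f)$ controls oscillation. For $f\in V_h$ with cell averages
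$\Pi_0f$, and for $x'\in\R^d$,
\begin{equation}\label{transl}
\norm{f(\cdot+x')-f}^2+\norm{f-\Pi_0f}^2\le C(|x'|+\ell)^2\tau^{-1}(Kf,f).
\end{equation}
To see this, write $f=G_0f+Kf$ and note that
$\tau\norm{DG_0f}^2+\norm{Kf}^2=(Kf,f)$. It remains to use that for each
$g\in V_h$ there is $\tilde g\in H^1$ with
$\norm{g-\tilde g}+h\norm{\nabla\tilde g}\le Ch\norm{Dg}$, by \eqref{coercive}
and nodal averaging \cite{KP}.

We localize on $\R^d$ with the weight $\eta=\eta_{x_0,R}$ that equals
$e^{-|x_T-x_0|/R}$ on the cell $T$. It commutes with $\Pi$. For an operator $P$
we write $P^\eta=\eta P\eta^{-1}$.

\begin{lemma}\label{lem:weight}
There are constants $C_2\ge C_1\ge1$ with the following properties.

\noindent{\rm(i)} Let $R\ge C_1\ell$, $\eps=\sqrt\tau/R$ and
$\norm f_*=(Kf,f)^{1/2}+\eps\norm f$. For $f,g\in V_h$,
\begin{align}
|((K_i^\eta-K_i)f,g)|&\le C\eps(\norm f_*\norm g+\norm f\norm g_*),\label{w1}\\
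|(K_if,g)|+|(K_i^\eta f,g)|&\le C\norm f_*\norm g_*.\label{w2}
\end{align}
{\rm(ii)} If $\alpha_i>0$, then
$\norm{G_if}_{L^\infty(T)}\le C\ell^{-d/2}\norm{\eta_{x_T,C_2\ell}f}$.

\noindent{\rm(iii)} For $\varphi\in C_c^\infty(\R^d)$ and $h\le1/4$ there is
$\varphi_h\in V_h$ with
\[
\norm{e^{2|x|}(\varphi_h-\varphi)}+\norm{e^{2|x|}(L\varphi_h+\Delta\varphi)}
\le C_\varphi h.
\]
\end{lemma}

\begin{proof}
(i) Assign each face to one adjacent cell, so that cellwise constant functions
act on the range of $D$. For $R\ge h$, adjacent values of $\eta$ have ratio
$1+O(h/R)$. Hence
\begin{equation}\label{conj}
L^\eta=(D+E_1)^*(D+E_2),\qquad\norm{E_1}+\norm{E_2}\le C/R,
\end{equation}
and the same holds for the weight $\eta^{-1}$. Let
$W=G_i^{1/2}\tau(L^\eta-L)G_i^{1/2}$. Since $\tau\norm{DG_i^{1/2}f}^2=(K_if,f)$,
the form $(Wf,g)$ obeys the bound \eqref{w1}. In particular $\norm W\le C\eps$.
For large $C_1$, a Neumann series shows that $1+\alpha_i\tau L^\eta$ has a
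uniformly bounded inverse and that
\[
K_i^\eta-K_i=G_i^{1/2}\big(W-\alpha_iW(1+\alpha_iW)^{-1}W\big)G_i^{1/2}.
\]
This gives \eqref{w1}, and \eqref{w2} follows from $K_i\le CK$. By uniqueness in
the weighted space, the operators so defined agree on periodic functions with
those on $\Omega$.

(ii) Dilate so that $\ell=1$. Suppose first that $f$ is supported on cells that
meet a unit cube at distance $j$ from $x_T$. The bound on $G_i^\eta$ and an
inverse inequality give
\[
\norm{G_if}_{L^\infty(T)}\le Ch^{-3/2}e^{-j/C_1}\norm f.
\]
This suffices if $h\ge1/2$. Otherwise $1/4\le\tau\le1$, and we compare with
$w=(1-\alpha_i\tau\Delta)^{-1}f$. For $d\le3$ the kernel of this operator is
square integrable and decays exponentially, so $|w|\le Ce^{-j/C}\norm f$ on $T$.
Lemma \ref{lem:ell}, interpolation and an inverse inequality give
$\norm{G_if-w}_\infty\le Ch^{1/2}\norm f$. Since
$\min\{h^{-3/2}e^{-j/C_1},h^{1/2}\}\le e^{-j/(4C_1)}$, we obtain
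$\norm{G_if}_{L^\infty(T)}\le Ce^{-j/C}\norm f$. Summing over the cubes proves
(ii).

(iii) By \eqref{conj} we can fix $\lambda$ so that $\lambda+L^{1/\eta}$ is
coercive for $\eta=\eta_{0,1/4}$. Put
$\varphi_h=(\lambda+L)^{-1}\Pi(\lambda-\Delta)\varphi$. Then
$\norm{e^{4|x|}\varphi_h}\le C_\varphi$, and
$\norm{\varphi_h-\varphi}\le C_\varphi h^2$ by Lemma \ref{lem:ell}. The
Cauchy-Schwarz inequality bounds the first term. For the second, use
$L\varphi_h+\Delta\varphi=(\Pi-1)(\lambda-\Delta)\varphi+\lambda(\varphi-\varphi_h)$.
\end{proof}

If $\alpha_i>0$, then $K_i=(1-G_i)/\alpha_i$. If $\alpha_i=0$, then
$\tau\le Ch^2$ and $K_i=\tau L$ is local. In both cases
\[
\norm{K_if}_{L^\infty(T)}\le C\norm f_{L^\infty(T)}
+C\ell^{-d/2}\norm{\eta_{x_T,C_2\ell}f}.
\]
So $K_i$ is bounded on $L^\infty$. For admissible $u^n$, the choice $c=u^n(x_T)$
gives $\norm{K_iv}_\infty\le C\osc u^n$, and induction in \eqref{rec} yields
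\begin{equation}\label{stage}
\norm{u^{n,i}-u^n}_\infty\le C\osc u^n\le C\eps_0.
\end{equation}
In particular the $\theta_j$ are bounded. Hence $Y_1$ is bounded on $L^2$, on
$L^\infty$ and on the weighted spaces.

\subsection{The local energy inequality}

\begin{theorem}\label{thm:energy}
There is $\sigma_0>0$ such that the following holds if $\eps_0$ is small enough.
If $u^n$ is admissible, $c\in\R$, $v=\Pi(A(u^n)-A(c))$ and $\eta=\eta_{x_0,R}$
with $R\ge C_1\ell$, then
\begin{equation}\label{energy}
\int_{\R^d}\eta^2\big[\Psi(u^{n+1}|c)-\Psi(u^n|c)\big]
+\sigma_0(K\eta v,\eta v)\le\frac{C\tau}{R^2}\norm{\eta v}^2.
\end{equation}
The same inequality holds on $\Omega$ with $\eta=1$ and right hand side zero.
\end{theorem}

\begin{proof}
By \eqref{VN} there are $\sigma_0\in(0,\frac14]$ and a compact interval $J$, with
$a(I)$ in its interior, such that $\sigma\ge4\sigma_0$ on $J\times[0,Z]$. We first
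show that
\begin{equation}\label{garding}
(Qf,f)-\tfrac12(\theta_0Qf,Qf)\ge2\sigma_0(Kf,f),\qquad f\in V_h.
\end{equation}
Below, $o(1)$ denotes quantities that tend to zero with $\eps_0$, uniformly in
$h$, $\tau$ and $u^n$.

Let $\Theta$ equal $\fint_{\Ball_\ell(x_T)}a(u^n)$ on $T$. By admissibility and
\eqref{stage}, $\Theta$ takes values in $J$, we have
$\norm{\theta_j-\Theta}_\infty=o(1)$, and adjacent values of $\Theta$ differ by
$o(1)h/\ell$. Thus the commutator $[D,\Theta]$ has norm $o(1)/\ell$, and
\[
[K,\Theta]=\tau G_0\big(D^*[D,\Theta]+[D^*,\Theta]D\big)G_0
\]
has norm $o(1)$. By polynomial approximation, a fixed continuous function of $K$
commutes with a fixed continuous function of $\Theta$ up to $o(1)$.

Let $\kappa=z/(1+z)$, and let $X(\theta,z)$ be the result of replacing each
$\Pi\theta_j$ by $\theta$ and $\tau L$ by $z$ in $X$. By \eqref{factor},
$\sigma=1+\kappa X(\theta,z)$. Choose $\nu\in(0,1]$ with
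$\nu|X(\theta,z)|\le\sigma_0$ on $J\times[0,Z]$, and set
$X_1=X+(1-2\sigma_0)(K+\nu)^{-1}$. Then
\[
X_1(\theta,z)=\frac{\sigma-2\sigma_0+\nu X(\theta,z)}{\kappa+\nu}
\ge\frac{\sigma_0}2.
\]
This is a polynomial in $\theta$ whose coefficients are continuous on $[0,Z]$.
Expand it as $\sum_lp_l(z)b_l(\theta)$ in the Bernstein basis on $J$, so that
$b_l\ge0$ and $\sum_lb_l=1$. As the degree of the basis grows, the coefficients
approach point values of the polynomial uniformly. We fix a degree for which
$p_l\ge\sigma_0/4$. Reordering factors gives
\[
X_1=\sum_lb_l(\Theta)^{1/2}p_l(\tau L)\,b_l(\Theta)^{1/2}+o(1).
\]
Hence $(X_1g,g)\ge0$ for all $g$ when $\eps_0$ is small. Taking $g=Kf$ and using
\eqref{factor} and $K^2(K+\nu)^{-1}\le K$, we obtain \eqref{garding}.

Now let $f=\eta v$. Taylor's formula reads
\begin{equation}\label{taylor}
\Psi(u^{n+1}|c)-\Psi(u^n|c)=(A(u^n)-A(c))\xi^s+\tfrac12\theta_0(\xi^s)^2.
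\end{equation}
So the integral in \eqref{energy} equals
$-(Q^\eta f,f)+\frac12(\theta_0Q^\eta f,Q^\eta f)$. We replace the factors
$K_i^\eta$ by $K_i$ one at a time. For the term $K_s$ of $Q$, the error is at
most $C\eps\norm f\norm f_*$ by \eqref{w1}. Every other error term contains a
factor $K_i^\eta-K_i$, of norm $O(\eps)$. It also contains a different factor
$K_j$ or $K_j^\eta$ next to one of the two copies of $f$, which contributes
$C\norm f_*$ by \eqref{w2}. The total error is therefore at most
\[
C\eps\norm f\norm f_*\le\sigma_0(Kf,f)+C\eps^2\norm f^2.
\]
Together with \eqref{garding}, this proves \eqref{energy}. On $\Omega$ no
replacement is needed.
\end{proof}

\subsection{Decay of the mean oscillation}

We measure regularity at the scale $r$ by
\[
\mo(u,r)=\sup_x\min_{c\in\R}\Big(\fint_{\Ball_r(x)}|B(u)-B(c)|^2\Big)^{1/2}.
\]
The averages of $B(u)$ over $\Ball_r(x)$ and over any ball of radius at least
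$r/2$ inside it differ by at most $C\mo(u,r)$. We refer to repeated use of this
fact as chaining. Put $p=2(m-1)/(m+1)\in[0,2)$, so that $a\asymp|B|^p$.

We use the following interior estimate for the differential equation. See
\cite{LSU} for $m=1$, \cite{DiB,DGV} for $m>1$, and \cite{Liao} for solutions
that change sign.

\begin{lemma}\label{lem:pde}
Let $\mathcal A$ be locally Lipschitz with $\mathcal A(0)=0$ and
$\mathcal A'(u)\asymp|u|^{m-1}$. Suppose that $u_t=\Delta\mathcal A(u)$ in a
bounded cylinder and that
$\norm u_{L^\infty_tL^{m+1}_x}+\norm{\mathcal A(u)}_{L^2_tH^1_x}\le N$. Then $u$
is bounded and H\"older continuous on each subcylinder at positive distance from
the parabolic boundary. The exponent and the norm depend only on $m$, $N$, the
cylinders and the constants in $\asymp$.
\end{lemma}

The next theorem shows that the scheme inherits this regularity at all scales
above a fixed multiple of $\ell$.

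\begin{theorem}\label{thm:decay}
There are $\beta,\vartheta\in(0,\frac12]$ and $\Lambda\ge1$ with the following
property. Let $n\ge1$, let $u^0,\dots,u^{n-1}$ be admissible, and let
$r\ge\Lambda\ell$, $\mu>0$ and $t_*=r^2\mu^{-p}$. Assume that
\begin{itemize}
\item[\rm(a)] $\mo(u^j,Rr)\le\mu R^{1/2}$ for all $R\ge1$ and all $0\le j<n$ with
$t^{n-1}-t^j\le t_*$;
\item[\rm(b)] either $t^{n-1}\ge t_*$ or $\mo(u^0,r)\le\mu/\Lambda$.
\end{itemize}
Then $\mo(u^n,\vartheta r)\le\frac12\vartheta^\beta\mu$.
\end{theorem}

\begin{proof}
The constants $C$, $S_0$, $S_1$ and $\beta$ below do not depend on $\vartheta$.
We choose $\vartheta$ at the end, and $\Lambda$ is large depending on
$\vartheta$. Since $u^n$ is bounded by \eqref{stage}, we may assume
$\mu\le C/\vartheta$. It suffices to estimate the mean oscillation on one ball,
whose center we take to be $0$. We replace $x,t,h,\tau$ by
$x/r,t/r^2,h/r,\tau/r^2$. This leaves the scheme unchanged and gives $r=1$ and
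$\ell\le1/\Lambda$.

\emph{Step 1: normalization.} Define $\bar u_j$ by
$B(\bar u_j)=\fint_{\Ball_1}B(u^j)$, and let $M_j=|\bar u_j|+\mu^{2/(m+1)}$. Take
an index $i$ in the range of (a), write $c=\bar u_i$ and $M=M_i$, and set
\[
w^j=\frac{u^j-c}{\mu M^{-(m-1)/2}},\qquad y^j=\frac{B(u^j)-B(c)}\mu,\qquad
V^j=\frac{A(u^j)-A(c)}{\mu M^{(m-1)/2}}.
\]
We use the time $\tilde t=M^{m-1}(t-t^i)$. Its step $\tilde\tau=M^{m-1}\tau$
tends to zero as $\Lambda\to\infty$. With $\hat c=c/M$ and
$\nu=\mu M^{-(m+1)/2}$ we have
\[
u=M(\hat c+\nu w),\qquad|\hat c|+\nu^{2/(m+1)}=1.
\]
Thus $V=\tilde A(w)$ and $y=\tilde B(w)$, where $\tilde A(0)=\tilde B(0)=0$ and
$\tilde A'\asymp(\tilde B')^2\asymp|\hat c+\nu w|^{m-1}$. From \eqref{elem},
\begin{equation}\label{rel}
\mu^{-2}\Psi(u|c)\asymp y^2\asymp wV,\qquad|w|\le C(1+|y|),\qquad
|V|\le C(|y|+|y|^{1+p/2}).
\end{equation}

\emph{Step 2: bounds for a short time.} Let $\eta=\eta_{0,1}$ and
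\[
E_j=\mu^{-2}\int\eta^2\Psi(u^j|c),\qquad f^j=\eta\Pi V^j,\qquad
\Dcal_j=\tau^{-1}(Kf^j,f^j).
\]
Theorem \ref{thm:energy} gives
$E_{j+1}-E_j+\sigma_0\tilde\tau\Dcal_j\le C\tilde\tau\norm{f^j}^2$. Tile $\R^d$
by unit cubes $\square$ with centers $x_\square$, and put
$y^j_\square=\norm{y^j}_{L^2(\square)}$. For $\ell\le\eps\le1$, we estimate
$f^j-\phi_\eps*f^j$ by \eqref{transl}, and $\phi_\eps*f^j$ by the local $L^1$
norms of $f^j$. Since $1+p/2<2$, \eqref{rel} gives
\begin{equation}\label{interp}
\norm{f^j}^2\le C\eps^2\Dcal_j+C_\eps F_j,\qquad
F_j=\sum_\square e^{-2|x_\square|}(y^j_\square)^2\big(1+(y^j_\square)^p\big).
\end{equation}
With a fixed small $\eps$ we obtain
\begin{equation}\label{ode}
E_{j+1}-E_j+\tfrac12\sigma_0\tilde\tau\Dcal_j\le C\tilde\tau F_j.
\end{equation}
For $i\le j<n$, hypothesis (a) and chaining through dyadic radii give
\begin{equation}\label{growth}
y^j_\square\le C\Big|\fint_{\Ball_1}y^j\Big|+C(1+|x_\square|)^{1/2}.
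\end{equation}
The average is zero for $j=i$ and is always bounded by $CE_j^{1/2}$. Hence
$E_i\le C$ and $F_j\le C(1+E_j)^2$. By \eqref{ode} there is $S_1\in(0,1]$ such
that
\begin{equation}\label{apriori}
E_j+\tilde\tau\sum_{l=i}^{j-1}\big(\Dcal_l+\norm{f^l}^2\big)\le C
\qquad\text{if } i\le j\le n\text{ and }(j-i)\tilde\tau\le S_1.
\end{equation}
Taking $j=i+1$ gives $|B(\bar u_{i+1})-B(\bar u_i)|\le C\mu$. Therefore
$M_i^{m-1}\le C_3M_{i+1}^{m-1}$ for a constant $C_3\ge1$. We put
$S_0=S_1/(2C_3)$.

\emph{Step 3: the starting time.} Suppose first that
$(t^n-t^j)M_j^{m-1}<S_0$ for all $j<n$. Since $M_0^{m-1}\ge\mu^p$, we have
$t^n<t_*$. So we may take $i=0$, and \eqref{apriori} holds up to $j=n$. By (b)
and chaining, $E_0\le C\Lambda^{-2}$. Splitting the sum $F_j$ at
$|x_\square|=\log\Lambda$ and using \eqref{growth}, we find
$F_j\le C(\log\Lambda)^{p/2}E_j+C\Lambda^{-1}$. Gronwall's inequality gives
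\[
E_n\le C\Lambda^{-1}\exp\big(C(\log\Lambda)^{p/2}\big).
\]
This tends to zero because $p<2$, so the desired bound holds for large $\Lambda$.

Otherwise let $i$ be the largest index with $S:=(t^n-t^i)M_i^{m-1}\ge S_0$. For
large $\Lambda$ we have $i\le n-2$, and by maximality
\[
t^{n-1}-t^i=t^n-t^{i+1}<S_0M_{i+1}^{1-m}\le t_*.
\]
So $i$ lies in the range of (a). Moreover $S\le C_3S_0+\tilde\tau\le S_1$, and
again \eqref{apriori} holds up to $j=n$.

\emph{Step 4: compactness.} Suppose that in this second case the desired bound
fails along a sequence of examples with $\Lambda\to\infty$. We regard $w$, $y$
and $V$ as piecewise constant in $\tilde t$, and we pass to subsequences freely.
Then $S$, $\hat c$ and $\nu$ converge, and $\tilde A$ and $\tilde B$ converge
locally uniformly. We keep the same names for these limits. By \eqref{proj},
\eqref{transl} and \eqref{apriori},
\[
\int_0^S\norm{\eta V-f}^2d\tilde t\le C\ell^2,\qquad
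\int_0^S\norm{(\eta V)(\cdot+x')-\eta V}^2d\tilde t\le C(|x'|+\ell)^2.
\]
Thus $V$ has a weak limit $V_\infty$, and the norm of $e^{-|x|}V_\infty$ in
$L^2(0,S;H^1)$ is at most $C$. Since $\norm{\eta w^j}\le C$, also $w$ has a weak
limit $w_\infty$.

By \eqref{cons}, $w^{j+1}-w^j=-\tilde\tau L(\Pi V^j+Y_1K\Pi V^j)$. By \eqref{w2},
$\norm{\eta K\Pi V^j}^2\le C\tau(\Dcal_j+\norm{f^j}^2)$. Testing with $\varphi_h$
from Lemma \ref{lem:weight}(iii), we obtain
\[
(w(\tilde t_2)-w(\tilde t_1),\varphi)
=\int_{\tilde t_1}^{\tilde t_2}(V,\Delta\varphi)\,d\tilde t+o(1),
\qquad\varphi\in C_c^\infty(\R^d),
\]
uniformly in $\tilde t_1$ and $\tilde t_2$. Hence
$\partial_{\tilde t}w_\infty=\Delta V_\infty$. Also, by the Arzel\`a-Ascoli
argument, $\phi_\eps*w$ converges strongly in $L^2_{\rm loc}$ for each $\eps$.

Let $0\le\chi\in C_c^\infty(\R^d\times(0,S))$. The translation estimate gives
$\iint\chi wV=\iint\chi(\phi_\eps*w)V+O(\eps+\ell)$, and therefore
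\begin{equation}\label{product}
\iint\chi wV\to\iint\chi w_\infty V_\infty.
\end{equation}
We now use Minty's monotonicity argument. Let $g$ be the truncation of
$w_\infty$ at the levels $\pm N$. Since $\tilde A(g)(w_\infty-g)\ge0$,
\eqref{product} implies
\[
\lim\iint\chi\big(\tilde A(w)-\tilde A(g)\big)(w-g)
\le\iint_{\{|w_\infty|>N\}}\chi|w_\infty V_\infty|.
\]
The right side tends to zero as $N\to\infty$. If the limit of $\nu$ is positive,
the integrand on the left is at least $C^{-1}\nu^{m-1}\chi|w-g|^{m+1}$. If that
limit is zero, it is eventually at least $C^{-1}\chi|w-g|^2$. So $w\to w_\infty$
locally in measure, and $V_\infty=\tilde A(w_\infty)$. As $wV\ge0$,
\eqref{product} and Scheff\'e's lemma show that $wV$ converges in
$L^1_{\rm loc}$. By \eqref{rel}, $y\to y_\infty=\tilde B(w_\infty)$ in
$L^2_{\rm loc}$.

\emph{Step 5: regularity of the limit.} There is $\beta\in(0,\frac12]$,
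independent of the sequence, such that
\begin{equation}\label{holder}
|y_\infty(x,\tilde t)|\le C,\quad
|y_\infty(x,\tilde t)-y_\infty(0,\tilde t)|\le C|x|^{2\beta}
\quad\text{on }\Ball_{1/2}\times(S/2,S).
\end{equation}
Indeed, if $\nu>0$, then Lemma \ref{lem:pde} applies to
$u_\infty=\hat c+\nu w_\infty$ and bounds its H\"older norm on
$\Ball_{3/4}\times(S/4,S)$ independently of $\nu$. We also have
$\norm{B(u_\infty)-B(\hat c)}_{L^2(\Ball_1)}\le C\nu$. Hence there is a fixed
$\nu_0>0$ such that $\frac12\le|u_\infty|\le2$ on this cylinder when
$\nu\le\nu_0$. This is also true for $\nu=0$. For such $\nu$ the equation for
$w_\infty$ is uniformly parabolic there, and the case $m=1$ of Lemma
\ref{lem:pde} gives \eqref{holder}. For $\nu>\nu_0$, \eqref{holder} follows
directly from the bound on $u_\infty$.

\emph{Step 6: the last time level.} For almost every $S'\in(S/2,S)$ we have
$y(S')\to y_\infty(S')$ in $L^2(\Ball_1)$. Let $b=y_\infty(0,S')$ and
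$\eta'=\eta_{0,\vartheta}\le\eta$. Using \eqref{holder} on $\Ball_{1/2}$ and
\eqref{apriori} outside it, we get
\[
\limsup\int(\eta')^2|y(S')-b|^2\le C\vartheta^{d+4\beta}+Ce^{-1/(C\vartheta)}
\le C\vartheta^{d+4\beta}.
\]
Define $c'$ by $B(c')=B(c)+\mu b$. We sum \eqref{energy}, with weight $\eta'$ and
constant $c'$, from time $S'$ to level $n$. Since $|b|\le C$, the change from $c$
to $c'$ shifts $V$ by a bounded constant. By \eqref{interp} and \eqref{apriori},
\[
\limsup\int(\eta')^2|y^n-b|^2\le C\vartheta^{d+4\beta}
+C\vartheta^{-2}\big(\eps^2+C_\eps(S-S')\big).
\]
Letting $S'\to S$ and then $\eps\to0$, we obtain
\[
\limsup\,\min_b\fint_{\Ball_\vartheta}|y^n-b|^2\le C\vartheta^{4\beta}.
\]
This contradicts the choice of the sequence if $\vartheta$ is fixed so that
$C\vartheta^{2\beta}<\frac14$.
\end{proof}

\subsection{From mean oscillation to pointwise oscillation}

When $\tau\gg h^2$, a ball of radius $\ell$ contains many cells, and a small mean
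oscillation does not exclude narrow spikes. They are excluded by the condition
\eqref{VN} at $z=\infty$.

\begin{lemma}\label{lem:micro}
Let $\eps_0$ be small enough and let $u^0,\dots,u^{n-1}$ be admissible. If
$\osc u^0\le\delta\le1$ and $\mo(u^j,\ell)\le\delta$ for $0\le j\le n$, then
$\osc u^n\le C\delta^{\gamma_1}$ with $\gamma_1=(m+1)^{-2}$.
\end{lemma}

\begin{proof}
Fix a cell $T$. Put $\delta_1=\delta^{2/(m+1)}$, $\eta=\eta_{x_T,C_2\ell}$ and
$\bar u_j=\fint_{\Ball_\ell(x_T)}u^j$. By \eqref{elem} and chaining,
\begin{equation}\label{mean}
\ell^{-d/2}\norm{\eta(u^j-\bar u_j)}\le C\delta_1,
\end{equation}
and the averages that belong to cells within distance $\ell$ of each other differ
by at most $C\delta_1$. So it suffices to bound
$\norm{u^n-\bar u_n}_{L^\infty(T)}$. If $Z<\infty$, then $\ell\le Ch$, and an
inverse inequality applied to \eqref{mean} does this.

Let $Z=\infty$, and consider the step from $u^j$ to $u^{j+1}$ with $c=\bar u_j$.
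By \eqref{rec}, \eqref{w2} and \eqref{mean}, the norms
$\ell^{-d/2}\norm{\eta v}$ and $\ell^{-d/2}\norm{\eta\xi^i}$ are at most
$C\delta_1$. In particular $|\bar u_{j+1}-\bar u_j|\le C\delta_1$. Insert
$K_i=(1-G_i)/\alpha_i$ into \eqref{rec}. By Lemma \ref{lem:weight}(ii), the terms
with $G_i$ are $O(\delta_1)$ on $T$. The remaining terms form the recursion
\eqref{symbol} at $z=\infty$, with $\Pi\theta_j$ in place of $\theta$. Writing
$|f|_T^2=\fint_Tf^2$, we obtain
\[
|\xi^s+q_s(\Theta,\infty)v|_T\le o(1)|v|_T+C\delta_1,
\]
where $\Theta$ and $o(1)$ are as in the proof of Theorem \ref{thm:energy}.

Let $e_j=\fint_T\Psi(u^j|\bar u_j)$. For small $\eps_0$, \eqref{taylor} and
$\sigma(\Theta,\infty)\ge4\sigma_0$ give
$e_{j+1}\le e_j-\sigma_0|v|_T^2+C\delta_1$. Also
$e_j\le\fint_Tv(u^j-\bar u_j)\le C|v|_T$. Hence
\[
e_{j+1}\le e_j-C^{-1}e_j^2+C\delta_1,\qquad e_0\le C\delta^2.
\]
So $e_j$ decreases whenever it exceeds a multiple of $\delta_1^{1/2}$, and it
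never increases by more than $C\delta_1$. It follows that
$e_n\le C\delta_1^{1/2}$. Finally,
$\norm{u^n-\bar u_n}_{L^\infty(T)}^{m+1}\le Ce_n$ by \eqref{elem} and the
equivalence of norms on $\mathcal P_k$.
\end{proof}

\section{Error estimates in the maximum norm}\label{sec4}

We begin with a weak error estimate, obtained by the usual $H^{-1}$ argument
\cite{Rose,MNV}. Put $\delta_0=\ell+\norm{u^0-U_0}_\infty$.

\begin{lemma}\label{lem:weak}
If $\delta_0\le1$ and $u^0,\dots,u^{n-1}$ are admissible, then
\[
\norm{u^n-U(t^n)}_{H^{-1}(\Omega)}\le C\delta_0^{1/(m+1)}.
\]
\end{lemma}

\begin{proof}
Let $v^j=\Pi A(u^j)$ and $g_j^2=\tau^{-1}(Kv^j,v^j)$. Theorem \ref{thm:energy}
gives $\tau\sum_{j<n}g_j^2\le C$. Let $\hat u$ be the piecewise linear
interpolant of the $u^j$ in time. Since $\norm K\le\min\{1,C\tau h^{-2}\}$, on
$(t^j,t^{j+1})$ we have
\[
\tau\norm{\hat u_t}\le C\norm{Kv^j}\le C\min\{\sqrt\tau,\tau/h\}\,g_j.
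\]
Together with \eqref{proj} and \eqref{transl}, this yields
\[
\norm{v^j+Y_1Kv^j-A(\hat u)}+h^2\norm{\hat u_t}\le C\ell g_j.
\]
Letting $\lambda\to0$ in Lemma \ref{lem:ell} shows that
$\norm{L^{-1}f-(-\Delta)^{-1}f}\le Ch^2\norm f$ for $f\in V_h$ of mean zero. We
apply this to $f=\hat u_t$ and use \eqref{cons}. The result is
\[
\hat u_t=\Delta(A(\hat u)+\rho),\qquad\int_0^{t^n}\norm\rho^2dt\le C\ell^2.
\]

The error $e=\hat u-U$ is bounded, and its mean $\bar e$ is constant with
$|\bar e|\le\delta_0$. For $E=\norm{(-\Delta)^{-1/2}(e-\bar e)}^2$ we have
\[
\tfrac12E'=-(A(\hat u)-A(U)+\rho,\,e-\bar e)
\le-C^{-1}\norm e_{L^{m+1}}^{m+1}+C|\bar e|+C\norm\rho.
\]
Thus $E'\le-C^{-1}E^{(m+1)/2}+C\delta_0+C\norm\rho^2/\ell$. Whenever $E$ exceeds
a suitable multiple of $\delta_0^{2/(m+1)}$, we have $E'\le C\norm\rho^2/\ell$,
and the time integral of this bound is at most $C\ell$. Since
$E(0)\le C\delta_0^2$, we conclude that $E\le C\delta_0^{2/(m+1)}$.
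\end{proof}

We can now close the induction and obtain the main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}, \eqref{cfl} and the strict von Neumann condition \eqref{VN}.
There are positive constants $C$, $N$, $\gamma$ and $\delta_*$ with the following
property. Let $U_0\in C(\Omega;I)$, $0<\delta\le\delta_*$ and $0<\varrho\le1$.
Suppose that $|U_0(x)-U_0(x')|\le\delta$ for $|x-x'|\le\varrho$, and that
\[
h+\sqrt\tau+\norm{u^0-U_0}_\infty\le(\delta\varrho)^N.
\]
Then the energy $\int_\Omega\Psi(u^n|0)$ is nonincreasing, and
\begin{equation}\label{main}
\sup_{n\ge0}\ \max_{0\le i\le s}\norm{u^{n,i}-U(t^n)}_\infty\le C\delta^\gamma.
\end{equation}
In particular \eqref{goal} holds for every $U_0\in C(\Omega;I)$. If $U_0$ is
H\"older continuous, there are $C',\gamma'>0$ such that
\[
\sup_{n\ge0}\norm{u^n-U(t^n)}_\infty
\le C'\big(h+\sqrt\tau+\norm{u^0-U_0}_\infty\big)^{\gamma'}
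\]
whenever the quantity in parentheses is small enough.
\end{theorem}

\begin{proof}
We take $N$ large and $\delta_*$ small. Define
\[
\omega(r,t)=C_4\Big[\delta\min\Big\{1,\Big(\frac r{\delta^2\sqrt t}\Big)^\beta\Big\}
+\Big(\frac r\varrho\Big)^\beta\Big],
\]
where the minimum is $1$ for $t=0$. We fix $C_4\ge1$ so that
$\mo(u^0,r)\le\omega(r,0)/\Lambda$ for all $r$. This constant is independent of
$U_0$, $\delta$ and $\varrho$. Note that $\omega(Rr,t)\le R^\beta\omega(r,t)$ for
$R\ge1$. We prove by induction that
\begin{equation}\label{ind}
u^n\text{ is admissible},\qquad
\mo(u^n,r)\le\omega(r,t^n)\quad\text{for all }r\ge\Lambda\ell.
\end{equation}
This holds for $n=0$. Assume that it holds at all levels before $n$.

\emph{Step 1: the mean oscillation.} We apply Theorem \ref{thm:decay} at the
scale $r'=r/\vartheta$ with $\mu=2\omega(r',t^n)$. If
$r'\ge\delta^2\sqrt{t^n}$, then $\omega(r',t^j)=\omega(r',t^n)$ for all $j\le n$,
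so (a) and (b) hold. If $r'<\delta^2\sqrt{t^n}$, then $\tau\le\delta^4t^n$ and,
since $p<2$ and $p\beta<1$,
\[
t_*\le(r')^2\delta^{-p}\Big(\frac{r'}{\delta^2\sqrt{t^n}}\Big)^{-p\beta}
\le\delta^2t^n.
\]
Hence $t^{n-1}-t_*\ge t^n/2$. This gives (b). It also gives (a), because
$\omega(\cdot,t)\le2\omega(\cdot,t^n)$ for $t\ge t^n/2$. In both cases
\[
\mo(u^n,r)\le\vartheta^\beta\omega(r/\vartheta,t^n)\le\omega(r,t^n).
\]

\emph{Step 2: the pointwise oscillation.} For $j\le n$ we now have
$\mo(u^j,\ell)\le\Lambda^{d/2}\omega(\Lambda\ell,0)\le C\delta$. Lemma
\ref{lem:micro} gives
\begin{equation}\label{oscn}
\osc u^n\le C\delta^{\gamma_1}\le\eps_0.
\end{equation}
Set $r_*=\varrho\delta^{1/\beta}$ and
$r_n=\min\{r_*,(\ell+\sqrt{t^n})/\delta\}$, so that $r_n\ge\Lambda\ell$. There
are at most $C|\log\delta|$ dyadic scales below $r_n$ and above
$\max\{\ell,\delta^2\sqrt{t^n}\}$. Therefore the sum of $\omega(2^{-l}r_n,t^n)$
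over all $l\ge0$ with $2^{-l}r_n\ge\Lambda\ell$ is at most
$C\delta|\log\delta|$. Chaining and \eqref{oscn} give
\[
\fint_{\Ball_{r_n}(x)}|B(u^n)-B(u^n(x))|^2\le C\delta^{2\gamma_1}
\qquad\text{for all }x.
\]
By \eqref{elem}, with $\gamma=2\gamma_1/(m+1)$,
\begin{equation}\label{rn}
\norm{u^n-\phi_{r_n}*u^n}_\infty\le C\delta^\gamma.
\end{equation}

We claim that \eqref{rn} also holds with $r_*$ in place of $r_n$. Suppose
$r_n<r_*$. By \eqref{cons}, $u^n-u^0=-LW$ with $\norm W_\infty\le Ct^n$. Lemma
\ref{lem:weight}(iii), dilated by $r_n$, gives
\[
\norm{\phi_{r_n}*(u^n-u^0)}_\infty\le C\big(t^n/r_n^2+h/r_n\big)\le C\delta.
\]
Since $r_n\le\varrho$, this and \eqref{rn} imply
$\norm{u^n-U_0}_\infty\le C\delta^\gamma$. The claim follows because
$r_*\le\varrho$.

\emph{Step 3: the range.} By Lemma \ref{lem:weak},
\[
\norm{\phi_{r_*}*(u^n-U(t^n))}_\infty
\le Cr_*^{-1-d/2}(\delta\varrho)^{N/(m+1)}\le C\delta.
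\]
Combining this with Step 2, we obtain
\begin{equation}\label{close}
\norm{u^n-\phi_{r_*}*U(t^n)}_\infty\le C\delta^\gamma.
\end{equation}
The function $\phi_{r_*}*U(t^n)$ takes values in $I$, and none of the constants
depends on $n$. So $u^n$ is admissible by \eqref{oscn} and \eqref{close}, and
\eqref{ind} is proved. The energy is nonincreasing by Theorem \ref{thm:energy}.

\emph{Step 4: the error.} Keep $U_0$, $\delta$ and $\varrho$ fixed, and apply
\eqref{close} to a sequence of discretizations with $\delta_0\to0$ and
$t^n\to t$. By Lemma \ref{lem:weak}, $u^n$ converges weakly to $U(t)$. Hence
$\norm{U(t)-\phi_{r_*}*U(t)}_\infty\le C\delta^\gamma$ for all $t$. Together with
\eqref{close}, \eqref{stage} and \eqref{oscn}, this proves \eqref{main}. For
H\"older data we can take for $\varrho$ a constant times a power of $\delta$,
which gives the last assertion.
\end{proof}

\begin{remark}
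Let $U\ge0$ and let $\eps$ be the right side of \eqref{main}. Then
\[
\{U(t^n)>2\eps\}\subset\{u^n>\eps\}\subset\{U(t^n)>0\}.
\]
Suppose that the numerical support is defined by this threshold, in the manner of
\cite{Noch}. Then it converges to the true support in the Hausdorff distance at
each fixed time, and it cannot cross a waiting interface before the waiting time.
\end{remark}

\section{The choice of $a_0$}\label{sec5}

We now restore $a_0$ and write $\bar a=\max_Ia$. We call the scheme
\emph{convergent} if \eqref{goal} holds under \eqref{cfl} for all
$U_0\in C(\Omega;I)$ and all mesh families of Section \ref{sec2}. If $Z=\infty$
we call it \emph{unconditionally convergent}.

\subsection{Necessity of the von Neumann condition}

\begin{theorem}\label{thm:nec}
If the scheme is convergent, then $|\Rcal(a(c)/a_0,z)|\le1$ for all $c\in I$ and
$z\in[0,Z]$.
\end{theorem}

\begin{proof}
Otherwise $|\Rcal(a(c)/a_0,z)|>1$ for some $c\in I$ and $0<z<Z$. Take $d=1$,
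$U_0\equiv c$ and uniform meshes, and consider the functions in $V_h$ whose
period is $N_0$ cells. On this space the matrix of $h^2L$ does not depend on $h$.
Its largest eigenvalue $\lambda$ tends to $h^2\norm L$ as $N_0\to\infty$. We fix
$N_0$ so that $\tau=zh^2/(a_0\lambda)$ satisfies \eqref{cfl}.

One time step is then a $C^1$ map of a finite dimensional space, and this map
does not depend on $h$. Its derivative at the fixed point $c$ has an eigenvalue
of modulus greater than one, so the fixed point is unstable. Thus there are data
arbitrarily close to $c$ whose orbits leave a fixed neighborhood of $c$, for
arbitrarily small $h$. This contradicts \eqref{goal}.
\end{proof}

\subsection{The first, second and third order schemes}

The three time discretizations used in \cite{WZWS} have the following
coefficients $(\alpha\,|\,\hat\alpha)$, with rows $i\ge1$ and columns $j\ge0$.
The third comes from \cite{ARS}.
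\[
\renewcommand\arraystretch{1.25}
\left(\begin{array}{cc|c}0&1&1\end{array}\right),\qquad
\left(\begin{array}{ccc|cc}
0&\frac12&0&\frac12&0\\
\frac12&0&\frac12&0&1
\end{array}\right),
\]
\[
\renewcommand\arraystretch{1.25}
\left(\begin{array}{ccccc|cccc}
0&\frac12&0&0&0&\frac12&0&0&0\\
0&\frac16&\frac12&0&0&\frac{11}{18}&\frac1{18}&0&0\\
0&-\frac12&\frac12&\frac12&0&\frac56&-\frac56&\frac12&0\\
0&\frac32&-\frac32&\frac12&\frac12&\frac14&\frac74&\frac34&-\frac74
\end{array}\right).
\]
Let $g(\theta)=(7\theta^3+29\theta^2-126\theta+108)/36$, and let
$\theta_*=1.8652\ldots$ be the positive root of $\theta g(\theta)=1$.

\begin{theorem}\label{thm:three}
{\rm(i)} The first order scheme is unconditionally convergent if $a_0>\bar a/2$,
and it is not if $a_0<\bar a/2$.

\noindent{\rm(ii)} The third order scheme is unconditionally convergent if
$a_0>\bar a/\theta_*=0.5361\ldots\bar a$, and it is not if
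$a_0<\bar a/\theta_*$.

\noindent{\rm(iii)} The second order scheme is convergent for every finite $Z$ if
$a_0\ge\bar a/2$. It is unconditionally convergent if $a_0>\bar a/2$ and
$a_0\notin a(I)$.

\noindent{\rm(iv)} For the PME with $m>2$ and $I=[0,M]$, the second order scheme
is unconditionally convergent if and only if $a_0>\bar a=mM^{m-1}$.
\end{theorem}

\begin{proof}
For (i)--(iii) we apply Theorems \ref{thm:main} and \ref{thm:nec}. The first
order scheme has $\sigma=1-\frac\theta2\frac z{1+z}$ and
$\Rcal(\theta,\infty)=1-\theta$, which gives (i). For the other two schemes put
$\zeta=z/(2+z)\in[0,1]$ and $q_s=2\zeta P$. Then
\[
\sigma=(1+\zeta)P(1-\theta\zeta P),\qquad\Rcal=1-2\theta\zeta P.
\]

(ii) The recursion \eqref{symbol} gives $q_1=\zeta$,
$q_2=\frac43\zeta-\frac{2+\theta}9\zeta^2$,
$q_3=\zeta-\frac{2-\theta}3\zeta^2+\frac{\theta(2+\theta)}9\zeta^3$ and
\[
P=(1-\zeta)^3+(4-\theta)\zeta(1-\zeta)^2
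+\tfrac23(3-\theta)^2\zeta^2(1-\zeta)+g(\theta)\zeta^3.
\]
For $\theta\ge0$ we have $\theta^3\ge\frac{27}4(\theta-1)$, and so
$36g\ge29\theta^2-\frac{315}4\theta+\frac{243}4>0$. Thus $P>0$ for
$0\le\theta\le2$. Next, $\theta\zeta P$ is the convex combination, with weights
$\binom4l\zeta^l(1-\zeta)^{4-l}$, of the numbers
\[
0,\qquad\frac\theta4,\qquad\frac{\theta(4-\theta)}6,\qquad
\frac{\theta(3-\theta)^2}6,\qquad\theta g(\theta).
\]
The first four are at most $\frac23$ on $[0,2]$. On $[0,1]$ we have
$\theta g\le3\theta-\frac52\theta^2\le\frac9{10}$. On $[1,\infty)$ the function
$\theta g$ is convex, with value $\frac12$ at $1$ and $\frac{14}9$ at $2$. So
$\theta_*$ is the only positive root, $\sigma>0$ for $0\le\theta<\theta_*$, and
$\Rcal(\theta,\infty)<-1$ for $\theta>\theta_*$.

(iii) Here $P=1+(1-\theta)\zeta$ and
\[
1-\theta\zeta P=(1-\theta\zeta)^2+\theta\zeta(1-\zeta).
\]
For $0\le\theta\le2$, therefore, $\sigma$ is positive except at the two points
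$(\theta,z)=(1,\infty)$ and $(2,\infty)$.

(iv) Sufficiency follows from (iii). If $a_0\le\bar a$, there is $c\in(0,M]$ with
$a(c)=a_0$. Take $d=1$, $U_0\equiv c$, uniform meshes and $u^n=c+e$, where $e$
has mean zero and a period of three cells. Let
\[
\psi(e)=e-\frac{A(c+e)-A(c)}{a_0}=-b_2e^2-b_3e^3+O(e^4).
\]
Since $m>2$, both $b_2$ and $b_3$ are positive. As $\tau/h^2\to\infty$, the
operators $K_1=K_2$ tend to $2P_0$ on the functions of this period, where $P_0$
is the orthogonal projection onto those of mean zero in $V_h$. Hence one time
step converges, locally uniformly in $e$, to the map
\[
e\mapsto-e+2P_0\psi\big(P_0\psi(e)\big).
\]
Let $\chi$ take the values $2,-1,-1$ on the three cells. For real $\lambda$ we
have $P_0\psi(\lambda\chi)=H(\lambda)\chi$, where
\[
H(\lambda)=\tfrac13\big(\psi(2\lambda)-\psi(-\lambda)\big)
=-b_2\lambda^2-3b_3\lambda^3+O(\lambda^4).
\]
So the limit map sends $\lambda\chi$ to $F(\lambda)\chi$, with
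\begin{align*}
F(\lambda)&=-\lambda+2H(H(\lambda))
=-\lambda-2b_2^3\lambda^4-12b_2^2b_3\lambda^5+O(\lambda^6),\\
F(F(\lambda))&=\lambda+24b_2^2b_3\lambda^5+O(\lambda^6).
\end{align*}
Thus there is $\lambda_0>0$ such that the orbit of each $\lambda\in(0,\lambda_0)$
exceeds $\lambda_0$ after a finite number $n$ of steps. Given $\lambda$, choose
$\tau\le\lambda/n$. Then choose $h\le\lambda$ so small that the actual scheme,
started from $u^0=c+\lambda\chi$, satisfies
$\norm{u^n-c}_\infty\ge\lambda_0$. Letting $\lambda\to0$ shows that \eqref{goal}
fails, even on arbitrarily short time intervals.
\end{proof}

\begin{remark}
The instability in (iv) occurs at the state where $a(u)=a_0$. There the
linearized scheme is the Crank-Nicolson method, which does not damp the stiffest
modes, and the sign of a fifth order term decides the outcome. The example uses
rough perturbations and $\tau/h^2\to\infty$, so it does not conflict with the
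successful computations in \cite{WZWS}.
\end{remark}

\section{Conclusion}\label{sec6}

For degenerate diffusion of porous medium type, the strict von Neumann condition
is sufficient, and the non-strict one is necessary, for EIN and explicit RK-LDG
schemes to be stable and convergent in the maximum norm. The estimates hold for
all time and across free boundaries, and they need no limiter and no assumption
on the range of the numerical solution. For the projected Kirchhoff
discretization they confirm the rule of \cite{WZWS} for the first and third order
schemes, apart from the endpoint $a_0=\frac12\max a$. They also show that the
second order scheme can need twice as large an $a_0$. Discontinuous data, other
boundary conditions, the flux based on $\sqrt a$ and the optimal exponent in the
rate are not settled here.

\end{document}
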